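\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_+}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\1}{\boldsymbol{1}}

\begin{document}
\title{Stability of Switching Diffusions with Countably Many Regimes:
A Short Proof by a Lyapunov Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a short proof of the theorem of Nguyen and Yin on asymptotic
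stability and pathwise convergence rates for diffusions whose regime switches,
at state-dependent rates, in a countably infinite set. Earlier arguments for
results of this type divide time into blocks and use the Feller property. We
show that the hypotheses already yield a classical Lyapunov function, obtained
by modifying a regime-independent function in finitely many regimes. Stability,
convergence, and the rate then follow from one maximal inequality. The rate is
explicit, and the bound holds at all times, uniformly in the initial regime.
The companion theorem for strongly ergodic switching is also proved, and
examples are included.
\end{abstract}

\section{Introduction}\label{sec:int}
Many systems in control, ecology, and communications evolve continuously while
their environment changes abruptly. A regime-switching diffusion
$(X(t),\alpha(t))$ models both effects: the regime $\alpha(t)$ selects the
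coefficients of the diffusion $X(t)$, and $X(t)$ determines the jump rates
$Q(X(t))$ of the regime. A basic question is whether an equilibrium of such a
system is stable when some of the individual regimes are not.

Suppose that a function $V$ satisfies $\LL_iV\le c_iV$ near the equilibrium
$0$, where $\LL_i$ generates the diffusion in regime $i$. Let $\nu$ be the
invariant law of $Q(0)$. With finitely many regimes, the condition
$\sum_ic_i\nu_i<0$ gives stability. The method of Khasminskii, Zhu, and Yin
\cite{KZY} is to solve a Poisson equation for $Q(0)$ and use its solution
$\gamma$ in the Lyapunov function $(1-\theta\gamma_i)V^\theta$; see also
\cite{YZ}. With infinitely many regimes there are two obstacles. The solution
$\gamma$ may be unbounded, and $Q(x)\gamma$ need not approach $Q(0)\gamma$
uniformly as $x\to0$. Shao and Xi \cite{SX} obtained criteria of a different
form, using finite partitions of the regimes or a principal eigenvalue.

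Nguyen and Yin \cite[Theorem 3.2]{NY} proved that the averaged condition still
suffices if $Q(0)$ is merely ergodic and $\limsup_{i\to\infty}c_i<0$. They
allowed the more general inequality $\LL_iV\le c_ig(V)$, under a bound on the
noise, and obtained a pathwise rate. Their proof, which builds on \cite{BL},
estimates log-Laplace transforms on long time blocks and splits each block
according to two stopping times. A second stage, using the
Burkholder--Davis--Gundy inequality and the Borel--Cantelli lemma, gives the
rate. Related extinction theorems for general Markov processes were later proved
by F\"oldes and Stacy \cite{FS}. The simplest argument of this kind that we know
is that of N.~N.~Nguyen and D.~H.~Nguyen \cite[Section 2.2]{NN}. It still uses
the Feller property, time blocks with a stopping time in each, a case analysis,
and bounds on two martingales. Its conclusion is stated for compact sets of
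initial data, which here would mean finitely many initial regimes.

Our observation is that the Poisson equation can be replaced by an
\emph{inequality}, and that this inequality has a \emph{nonnegative, finitely
supported} solution $u$. Both obstacles then disappear. On the support of $u$,
only finitely many entries of $Q(x)$ matter. Off the support, $Q(x)u\ge0$ for
every $x$, which is the favorable sign. The finite-state method therefore
applies. The resulting proof has no time blocks and no separate argument for the
rate. It uses neither the Feller nor the Markov property of $(X(t),\alpha(t))$,
and it needs none of the lemmas of \cite{NY}.

Several ingredients are borrowed. The factor $1-\theta u_i$ follows \cite{KZY}
and \cite[Theorem 3.1]{NY}, and the transform $e^{\theta G(V)}$ used below is
taken from \cite{NY}. Discounted potentials, and the fact that the positive part
of a subsolution is a subsolution, are standard tools. The signs of the
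off-diagonal rates are also exploited in \cite{SX}, with monotone test vectors.
What we add is the finitely supported solution $u$ and its use in this problem.

Section \ref{sec:for} describes the model and records a maximal inequality.
Section \ref{sec:sta} proves the main theorem and its companion for strongly
ergodic switching. Section \ref{sec:exa} contains examples, and Section
\ref{sec:rem} collects some remarks. The routine proof of the maximal inequality
is in the appendix.

\section{Formulation and Auxiliary Results}\label{sec:for}
Write $\N=\{1,2,\dots\}$. On a filtered probability space satisfying the usual
conditions, let $W(t)$ be a $d$-dimensional Brownian motion. We consider the
process $(X(t),\alpha(t))$ in $\R^n\times\N$ with
\begin{equation}\label{e:sde}
dX(t)=b(X(t),\alpha(t))\,dt+\sigma(X(t),\alpha(t))\,dW(t),
\end{equation}
where $\alpha(t)$ jumps from $i$ to $j\ne i$ at rate $q_{ij}(X(t))\ge0$. As
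usual, the jumps are driven by a Poisson random measure independent of $W$. Put
$q_i(x)=-q_{ii}(x)=\sum_{j\ne i}q_{ij}(x)$ and $Q(x)=(q_{ij}(x))$. The following
standing hypotheses are those of \cite{NY}.

\begin{asp}\label{a:stand}
For each $i$, the functions $b(\cdot,i)$ and $\sigma(\cdot,i)$ are locally
Lipschitz, vanish at $0$, and satisfy $|b(x,i)|+|\sigma(x,i)|\le L_i(1+|x|)$.
Every entry of $Q(x)$ is continuous, and $\sup_iq_i(x)$ is locally bounded.
Either $\sup_iL_i<\infty$ or $\sup_{x,i}q_i(x)<\infty$.
\end{asp}

By \cite{DY}, for each initial value $(x,i)$ there is then a unique global
strong solution. It is a Markov process, and its jump times do not accumulate.
Pathwise uniqueness between consecutive jumps shows that $X(t)$ remains at $0$
if it ever gets there. Set
\begin{align*}
\LL_iV(x)&=\nabla V(x)b(x,i)
 +\tfrac12\trace\big(\nabla^2V(x)\sigma(x,i)\sigma^\top(x,i)\big),\\
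\LL U(x,i)&=\LL_iU(\cdot,i)(x)+\sum_jq_{ij}(x)U(x,j).
\end{align*}
If $U$ is bounded and $C^2$ in $x$, the generalized It\^o formula says that
$U(X(t),\alpha(t))-\int_0^t\LL U(X(s),\alpha(s))\,ds$ is a local martingale.

Let $B_r=\{x:|x|<r\}$ and $\tau_r=\inf\{t\ge0:|X(t)|\ge r\}$, and let $D$ be an
open neighborhood of $0$. The time variable $t$ is always finite. Denote by
$\hat\alpha(t)$ the Markov chain with the bounded generator $Q(0)$, by
$\hat p_{ij}(t)$ its transition probabilities, and by $\E_i$ its expectation
when started at $i$.

\begin{defn}
The trivial solution is \emph{asymptotically stable in probability} if, for
every $h>0$,
\[
\lim_{x\to0}\inf_{i\in\N}\PP_{x,i}\Big\{|X(t)|<h\text{ for all }t\ge0,\
\lim_{t\to\infty}X(t)=0\Big\}=1.
\]
The chain $\hat\alpha(t)$ is \emph{ergodic}, with invariant probability measure
$\nu$, if $\sum_j|\hat p_{ij}(t)-\nu_j|\to0$ as $t\to\infty$ for each $i$. It is
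\emph{strongly ergodic} if this convergence is uniform in $i$.
\end{defn}

Recall Ville's inequality: a nonnegative right-continuous supermartingale $Y$
satisfies $\PP\{\sup_tY(t)\ge a\}\le\E Y(0)/a$. We use it in the following
standard form, proved in the appendix.

\begin{lm}\label{l:max}
Let $\bar B_r\subset D$, and let $(\kappa_i)$ be a bounded sequence. Let
$U:D\times\N\to[0,\infty)$ be bounded on $\bar B_r\times\N$, with $U(0,i)=0$ and
$U(\cdot,i)\in C^2(D\setminus\{0\})$ for each $i$. Suppose that
$\LL U(x,i)+\kappa_iU(x,i)\le0$ for $0<|x|\le r$ and $i\in\N$. Then, for $a>0$
and $(x,i)\in B_r\times\N$,
\[
\PP_{x,i}\Big\{e^{\int_0^t\kappa_{\alpha(s)}ds}\,U(X(t),\alpha(t))\ge a
\text{ for some }t\le\tau_r\Big\}\le\frac{U(x,i)}a.
\]
\end{lm}

\section{Conditions for Stability and Rates of Convergence}\label{sec:sta}
We work under the Lyapunov hypothesis of \cite{NY}.

\begin{asp}\label{a:V}
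The function $g:[0,\infty)\to[0,\infty)$ is increasing and continuously
differentiable. The function $V:D\to[0,\infty)$ is continuous, and is $C^2$ on
$D\setminus\{0\}$. Each of them vanishes exactly at $0$. There is a bounded
sequence $(c_i)$ such that
\[
\LL_iV(x)\le c_i\,g(V(x))\quad\text{for }x\in D\setminus\{0\},\ i\in\N,
\]
and, for some ball $B_{h_0}\subset D$,
\begin{equation}\label{e:Mg}
M_g:=\sup_{0<|x|<h_0,\ i\in\N}\frac{|\nabla V(x)\sigma(x,i)|}{g(V(x))}<\infty.
\end{equation}
\end{asp}

Write $\bar c=\sup_i|c_i|$. Given $h>0$ and $\theta>0$, define
\[
G(y)=\int_h^y\frac{dz}{g(z)}\quad(y>0),\qquad
\Phi(x)=e^{\theta G(V(x))}\quad(x\ne0),\qquad\Phi(0)=0.
\]
The function $G$ is strictly increasing, and $G(0+)=-\infty$ because $g(z)=O(z)$
at $0$. Hence $\Phi$ is continuous, and $G^{-1}(-t)\downarrow0$ as $t\to\infty$.
Since $g'\ge0$, the chain rule gives, for $0<|x|<h_0$,
\begin{equation}\label{e:Phi}
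\LL_i\Phi=\theta\Phi\left[\frac{\LL_iV}{g(V)}
+\frac{\theta-g'(V)}2\,\frac{|\nabla V\,\sigma(\cdot,i)|^2}{g(V)^2}\right]
\le\theta\Phi\Big[c_i+\frac\theta2M_g^2\Big].
\end{equation}

\begin{thm}\label{t:main}
Let Assumptions \ref{a:stand} and \ref{a:V} hold, and let $\hat\alpha(t)$ be
ergodic. Suppose that
\[
\Lambda:=\min\Big\{-\sum_ic_i\nu_i,\ -\limsup_{i\to\infty}c_i\Big\}>0.
\]
Then the trivial solution is asymptotically stable in probability. More
precisely, for any $\lambda\in(0,\Lambda)$, any $h>0$ with $B_h\subset D$, and
any $\eps>0$, there is $\delta>0$ such that, for all
$(x,i)\in B_\delta\times\N$,
\begin{equation}\label{e:main}
\PP_{x,i}\Big\{|X(t)|<h\text{ and }V(X(t))\le G^{-1}(-\lambda t)
\text{ for all }t\ge0,\ \lim_{t\to\infty}X(t)=0\Big\}>1-\eps.
\end{equation}
\end{thm}

\begin{rem}
The hypotheses are those of \cite[Theorem 3.2]{NY}. That theorem gives stability
together with $\limsup_{t\to\infty}V(X(t))/G^{-1}(-\lambda t)\le1$, with
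probability greater than $1-\eps$, for some $\lambda>0$. Both assertions are
contained in \eqref{e:main}. (The upper limit is printed there as a limit; see
Section \ref{sec:rem}.)
\end{rem}

\begin{proof}
Fix $\mu\in(\lambda,\Lambda)$. We first solve a Poisson inequality and then use
the solution to build a Lyapunov function.

\medskip\noindent
{\bf Step 1: A finitely supported solution.}
We claim that there are a finitely supported $u:\N\to[0,\infty)$ and a radius
$0<r<\min\{h,h_0\}$ such that
\begin{equation}\label{e:u}
(Q(x)u)_i\ge c_i+\mu\quad\text{for all }|x|\le r,\ i\in\N.
\end{equation}

Put $f_i=-c_i-\mu$. Since $\mu<\Lambda$, we have $\sum_j\nu_jf_j>0$, and the set
$K=\{i:f_i<0\}$ is finite. For $\beta>0$ and $m\in\N$, let
\[
v_i=\E_i\int_0^{\zeta_m}e^{-\beta t}f_{\hat\alpha(t)}\,dt,\qquad
\zeta_m=\inf\{t\ge0:\hat\alpha(t)>m\}.
\]
Then $v_i=0$ for $i>m$. For $i\le m$, conditioning on the first jump gives
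$(\beta+q_i(0))v_i=f_i+\sum_{j\ne i}q_{ij}(0)v_j$, that is,
\begin{equation}\label{e:v}
(Q(0)v)_i=\beta v_i-f_i.
\end{equation}
As $Q(0)$ is bounded, $\zeta_m\uparrow\infty$ almost surely. Dominated
convergence and ergodicity give, for each $i$,
\[
\lim_{\beta\downarrow0}\lim_{m\to\infty}\beta v_i
=\lim_{\beta\downarrow0}\int_0^\infty e^{-s}\,\E_if_{\hat\alpha(s/\beta)}\,ds
=\sum_j\nu_jf_j>0.
\]
We may therefore fix $\beta$, and then $m$, so that $v>0$ on the finite set $K$.
Take $u=\max\{v,0\}$.

If $u_i=0$, then $i\notin K$, so for every $x$,
\[
(Q(x)u)_i=\sum_{j\ne i}q_{ij}(x)u_j\ge0\ge-f_i.
\]
If $u_i>0$, then $i\le m$ and $u_i=v_i$, while $u_j\ge v_j$ for all $j$. By
\eqref{e:v},
\[
(Q(0)u)_i\ge(Q(0)v)_i>-f_i.
\]
There are at most $m$ of these strict inequalities, and each involves at most
$m$ entries of $Q(0)$. By continuity they remain true for $Q(x)$ when $|x|\le r$
and $r$ is small. This proves \eqref{e:u}.

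\medskip\noindent
{\bf Step 2: Stability and the rate.}
Let $\bar u=\max_iu_i$, and choose $\theta>0$ with $\theta\bar u\le\frac12$ and
$\theta(\bar u\bar c+\frac12M_g^2)\le\mu-\lambda$. Define
\[
U(x,i)=(1-\theta u_i)\Phi(x),
\]
so that $\frac12\Phi\le U\le\Phi$. The rows of $Q(x)$ sum to zero, so
\eqref{e:Phi} and \eqref{e:u} give, for $0<|x|\le r$ and all $i$,
\begin{align*}
\LL U+\theta\lambda U
&\le\theta\Phi\Big[(1-\theta u_i)\Big(c_i+\lambda+\frac\theta2M_g^2\Big)
 -(Q(x)u)_i\Big]\\
&\le\theta\Phi\Big[\lambda-\mu+\theta\Big(\bar u\bar c+\frac12M_g^2\Big)\Big]\le0.
\end{align*}
Let $\Delta=\min\{1,\min_{|y|=r}\Phi(y)\}>0$. By Lemma \ref{l:max} with
$\kappa_i=\theta\lambda$ and $a=\Delta/2$, the event
\begin{equation}\label{e:event}
\mathcal E=\big\{e^{\theta\lambda t}\Phi(X(t))<\Delta\text{ for all }t\le\tau_r\big\}
\end{equation}
has probability at least $1-2\Phi(x)/\Delta$ for $(x,i)\in B_r\times\N$. This
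bound does not depend on $i$ and tends to $1$ as $x\to0$.

On $\mathcal E$ we have $\tau_r=\infty$, since otherwise
$\Phi(X(\tau_r))\ge\Delta$. Thus $|X(t)|<h$ and
$\Phi(X(t))<e^{-\theta\lambda t}$ for all $t$, and the second inequality gives
$V(X(t))\le G^{-1}(-\lambda t)$. Finally $X(t)\to0$, because $V(X(t))\to0$ and
$V$ is continuous on $\bar B_r$ with $0$ as its only zero.
\end{proof}

The condition on $\limsup_ic_i$ can be exchanged for uniformity in the initial
regime. The next result contains \cite[Theorem 3.3]{NY}, where \eqref{e:unif} is
assumed for every bounded sequence in place of $(c_i)$. This hypothesis concerns
time averages and not rates, so we replace Step 1 by an exponential drift bound
in the manner of \cite{H}.

\begin{thm}\label{t:strong}
Let Assumptions \ref{a:stand} and \ref{a:V} hold, and let $\hat\alpha(t)$ be
strongly ergodic. Suppose that, for each $T>0$,
\begin{equation}\label{e:unif}
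\lim_{x\to0}\sup_{i\in\N}\Big|\E_{x,i}\int_0^Tc_{\alpha(s)}\,ds
-\E_i\int_0^Tc_{\hat\alpha(s)}\,ds\Big|=0.
\end{equation}
If $\Lambda:=-\sum_ic_i\nu_i>0$, then the conclusions of Theorem \ref{t:main}
hold with this $\Lambda$.
\end{thm}

\begin{proof}
Fix $\mu\in(\lambda,\Lambda)$ and put $A(t)=\int_0^t(c_{\alpha(s)}+\mu)\,ds$. By
strong ergodicity there is $T$ with
$\E_i\int_0^T(c_{\hat\alpha(s)}+\mu)\,ds\le-2$ for all $i$. By \eqref{e:unif}
there is $0<r<\min\{h,h_0\}$ with $\E_{x,i}A(T)\le-1$ on $\bar B_r\times\N$.
Let $L=(\bar c+\mu)T\ge2$ and $\eta=L^{-2}$. Since $|A(T)|\le L$, and
$e^y\le1+y+y^2$ for $|y|\le1$,
\[
\E_{x,i}e^{\eta A(T)}\le1-\eta+\eta^2L^2=1\quad\text{on }\bar B_r\times\N.
\]
By the Markov property, $\1_{\{\tau_r\ge kT\}}e^{\eta A(kT)}$, $k=0,1,\dots$, is
a supermartingale. Hence, for $R>0$, outside an event of probability at most
$e^{-\eta R}$ we have $A(kT)<R$ whenever $kT\le\tau_r$, and so $A(t)\le R+L$ for
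all $t\le\tau_r$.

Choose $\theta>0$ with $\frac\theta2M_g^2\le\mu-\lambda$, and define $\Delta$ and
$\mathcal E$ as in Step 2. By \eqref{e:Phi}, Lemma \ref{l:max} applies to
$U=\Phi$ and $\kappa_i=\theta(\lambda-\mu-c_i)$. Take
$a=\Delta e^{-\theta(R+L)}$. Outside an event of probability at most
$\Phi(x)/a$, we get $e^{\theta\lambda t}\Phi(X(t))<ae^{\theta A(t)}$ for all
$t\le\tau_r$. Combining the two bounds,
\[
\PP_{x,i}(\mathcal E)\ge1-e^{-\eta R}-e^{\theta(R+L)}\Phi(x)/\Delta.
\]
This exceeds $1-\eps$ if $R$ is large and then $|x|$ is small. The last
paragraph of Step 2 now gives \eqref{e:main}.
\end{proof}

\section{Examples}\label{sec:exa}
In both examples $n=1$, $\sigma=0$, $b(x,i)=c_ix$, $V(x)=|x|$, and $g(y)=y$, so
that $G^{-1}(-t)=he^{-t}$. The only nonzero off-diagonal rates are
\[
q_{i,i+1}(x)=1\quad(i\ge1),\qquad
q_{i1}(x)=\max\{1-e^{i^2}|x|,\,0\}\quad(i\ge2).
\]
The chain $\hat\alpha(t)$ is strongly ergodic with $\nu_i=2^{-i}$. However,
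$\sup_i|q_{i1}(x)-q_{i1}(0)|=1$ for every $x\ne0$, so $Q(x)$ is not uniformly
close to $Q(0)$.

\begin{exam}
Let $c_1=1$ and $c_i=-3$ for $i\ge2$. The first regime is unstable, and
$\Lambda=1$. For $\mu=\frac13$, the vector $u=(0,\frac43,0,0,\dots)$ satisfies
\eqref{e:u} for all $x$. Indeed, $(Q(x)u)_1=\frac43$, $(Q(x)u)_2\ge-\frac83$,
and the other entries vanish. Thus, for small $\theta$, changing $|x|^\theta$ in
a single regime produces a Lyapunov function.
\end{exam}

\begin{exam}
Let $c_1=-3$ and $c_i=-1$ for $i\ge2$. Then $\sum_ic_i\nu_i=-2$, but
$\Lambda=1$ in Theorem \ref{t:main}. We show that \eqref{e:main} fails for every
$\lambda>1$. Fix $x\ne0$ and $i\ge2$. The upward jumps form a Poisson process
$N(t)$ of rate one. Until the first jump to regime $1$, we have
$\alpha(t)=i+N(t)$ and $X(t)=xe^{-t}$. On the event
\[
\big\{(i+N(t))^2\ge t-\ln|x|\text{ for all }t\ge0\big\},
\]
the rate of that jump is always zero, so it never occurs. Since $N(t)/t\to1$,
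the probability of this event tends to $1$ as $i\to\infty$. Hence the term
$-\limsup_ic_i$ cannot be removed from $\Lambda$.
\end{exam}

\section{Further Remarks}\label{sec:rem}
Condition \eqref{e:Mg} enters only through \eqref{e:Phi}. If $g'(0)>0$, take
$\theta<g'(0)$ and reduce $r$ so that $g'(V)\ge\theta$ on $\bar B_r$. Then
$\LL_i\Phi\le\theta c_i\Phi$ there, and both theorems hold without \eqref{e:Mg}.
This covers the case $g(y)=y$. Theorem \ref{t:main} also holds for finitely many
regimes, with $\Lambda=-\sum_ic_i\nu_i$; in Step 1, let $m$ be the number of
regimes.

The limit in the rate statement of \cite{NY} has to be read as an upper limit,
which is what the proof there estimates. To see this, let every regime follow
$\dot X=-(2+\sin\ln|X|)X|X|$ near $0$, and take $V(x)=|x|$, $g(y)=y^2$, and
$c_i=-1$. The ratio in question is asymptotic to $\lambda t/Y(t)$, where
$Y=1/|X|$ solves $\dot Y=2-\sin\ln Y$. If $Y(t)/t$ had a limit $\ell$, then
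$\ell\in[1,3]$, and integration would give
$Y(t)/t=2-\frac12(\sin\ln\ell t-\cos\ln\ell t)+o(1)$, a contradiction.

We have treated only the stability theorems of \cite{NY}, and not the
instability results of that paper. Nor does our argument replace the general
theorems of \cite{FS,NN}, since Step 1 relies on the regimes forming a discrete
set.

\appendix
\section{Appendix}
\begin{proof}[Proof of Lemma \ref{l:max}]
Write $Z(t)=e^{\int_0^t\kappa_{\alpha(s)}ds}U(X(t),\alpha(t))$ for $t\le\tau_r$.
If $x=0$, then $Z\equiv0$. Otherwise, for $k>1/|x|$, let
$\rho_k=\inf\{t\ge0:|X(t)|\le1/k\}$. It\^o's formula on the annulus
$\{1/k\le|y|\le r\}$ gives
\[
0\le Z(t\wedge\tau_r\wedge\rho_k)\le U(x,i)+N_k(t),
\]
where $N_k$ is a local martingale with $N_k(0)=0$. The right side is a
nonnegative local martingale, hence a supermartingale. By Ville's inequality,
\[
\PP_{x,i}\{Z(t)\ge a\text{ for some }t\le\tau_r\wedge\rho_k\}\le U(x,i)/a.
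\]
These events increase with $k$. If $Z(t)\ge a$ for some $t\le\tau_r$, then
$X(t)\ne0$. Since $0$ is absorbing, $X$ has no zero on $[0,t]$, and so
$t<\rho_k$ for large $k$. The union of these events is therefore the event in
the lemma.
\end{proof}

\end{document}
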